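\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathsf E}}
\def\Sp{{\mathbf S}^{d-1}}
\def\lc{\lesssim}
\def\vphi{\varphi}

\begin{document}

\title[Lacunary maximal operators near $L_1$]{Noncommutative and classical lacunary maximal operators near $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a weak type $L\log\log L$ inequality for noncommutative maximal operators generated by lacunary dilates of a measure on a curved hypersurface. This is an operator-valued form of the theorem of Seeger, Tao and Wright, and it covers lacunary spherical means and averages along the parabola. For lacunary spherical means of scalar functions we prove a weak type $L\log\log\log L$ inequality, which improves the bound of Cladek and Krause. The proofs combine an iterated noncommutative Calder\'on-Zygmund decomposition with a microlocal decomposition.
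\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Endpoint estimates for operator-valued functions began with Mei's weak type $(1,1)$ bound for the Hardy-Littlewood maximal operator \cite{Mei07} and Parcet's bound for Calder\'on-Zygmund operators \cite{Par09}. Lai \cite{Lai24} removed the smoothness of the kernel for maximal operators, by combining Parcet's decomposition with Seeger's microlocal decomposition \cite{See96}. Rough singular integrals have since been treated in \cite{Lai26,HWWX26,CLW26}, and sparse random averages on $\Z$ in \cite{CLZ26}. The kernels in all these results are functions. This paper concerns the next level of roughness, where the kernel is a singular measure.

The basic example is the family of lacunary spherical means
\[
S_kf(x)=\int_{\Sp}f(x-2^k\theta)\,d\sigma(\theta),\qquad k\in\Z,
\]
where $d\ge2$ and $\sigma$ is the normalized surface measure. For scalar functions, $\sup_k|S_kf|$ is bounded on $L_p$ for $p>1$ by \cite{Cal79,CW78}. Christ \cite{Chr88} showed that it maps $H^1$ to $L_{1,\infty}$. Seeger, Tao and Wright \cite{STW03,STW04} proved a weak type $L\log\log L$ inequality, which holds also for other hypersurfaces and for nonisotropic dilations. The best Orlicz bound that we know for the sphere is due to Cladek and Krause \cite{CK24}, who reached
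\[
L\log\log\log L\,(\log\log\log\log L)^{1+\varepsilon},\qquad \varepsilon>0.
\]
See \cite{LLWW26,Zho26} for recent work around this endpoint problem. For operator-valued functions, maximal $L_p$ bounds for spherical means go back to Hong \cite{Hon13}. We know of no estimate near $L_1$ beyond what can be extrapolated from $L_p$ bounds. In particular, the Seeger-Tao-Wright theorem has had no noncommutative counterpart.

We now fix the setting. Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $\A=L_\infty(\R^d)\overline\otimes\M$, with the trace $\vphi=\int\otimes\,\tau$. We write $\|\cdot\|_p$ for the norm of $L_p(\A)$ and refer to \cite{PX03} for these spaces.

Put $m=d-1$. Let $\mu$ be a probability measure on $\R^d$ with compact support $\Sigma$. We assume that
\begin{equation}\label{e:mu}
\begin{gathered}
\Sigma\text{ can be covered by }O(r^{-m})\text{ cubes of side }r\quad(0<r\le1),\\
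|\widehat\mu(\xi)|\lc(1+|\xi|)^{-m/2}.
\end{gathered}
\end{equation}
This holds for smooth compactly supported densities on hypersurfaces with nonvanishing Gaussian curvature. Fix integers $1\le \alpha_1\le\dots\le \alpha_d$, let $\delta=\mathrm{diag}(2^{\alpha_1},\dots,2^{\alpha_d})$, and define
\[
A_kf(x)=\int f(x-\delta^kz)\,d\mu(z),\qquad k\in\Z.
\]
Finally, set
\[
\Lambda_2(t)=\log\log(e^e+t),\qquad\Lambda_3(t)=\log\log\log(e^{e^e}+t),\qquad\Phi_i(t)=t\Lambda_i(t).
\]
Our main results are as follows.

\begin{theorem}\label{t:nc}
Suppose that $\mu$ satisfies \eqref{e:mu}. For every positive $f\in L_1(\A)$ and every $\lambda>0$ there is a projection $e\in\A$ such that
\[
eA_kfe\le\lambda\quad\text{for all }k\in\Z,\qquad\vphi(1-e)\lc\vphi\big(\Phi_2(f/\lambda)\big).
\]
The implicit constant depends only on $d$, $\mu$ and $\delta$.
\end{theorem}

\begin{theorem}\label{t:sph}
Let $d\ge2$. For every $f\in L_1(\R^d)$ and every $\lambda>0$,
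\[
\Big|\Big\{x:\sup_{k\in\Z}|S_kf(x)|>\lambda\Big\}\Big|\lc\int_{\R^d}\Phi_3\Big(\frac{|f(x)|}{\lambda}\Big)dx.
\]
\end{theorem}

In the appendix we deduce the noncommutative $L\log\log L$ bound for averages along the parabola. We also show that $S_kf\to f$ almost everywhere as $k\to-\infty$ when $f$ is locally in $L\log\log\log L$.

The strategy comes from \cite{Lai24}. The classical proofs restrict $f$ to subsets of $\R^d$ and estimate a $TT^*$ kernel pointwise. The idea of \cite{Lai24} is to use Plancherel's theorem instead, so that the only pointwise information needed is the bound on averages provided by Cuculescu's projections. Directions are then separated by a microlocal decomposition.

For a singular measure one stopping time is not enough. Following \cite{Chr88,STW03}, we stop at a cube when its mass is large compared with its side length, and we repeat this for a decreasing sequence of radii. The new difficulty is that each repetition creates off-diagonal terms, whose $L_1$ norms need not be summable. We avoid these terms by applying the projections to a square root of $f$, from one side only. The pieces removed are then square summable. For $0\le f\le h$ this leaves functions each of which matters for only $O(\log\log h)$ radii, and Theorem \ref{t:nc} follows.

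For Theorem \ref{t:sph} we treat these remaining radii one direction at a time, by comparing the sphere with flat plates at $O(\log\log h)$ scales. The use of caps, heavy plates and doubly exponential scales is due to \cite{CK24}. Our implementation rests on two lemmas. One is a first moment estimate for a single point, in the spirit of the conical energy estimates of \cite{CT20}. The other is a nonlinear form of the microlocal orthogonality in \cite{See96,Lai24}. We prove it by a heat flow argument of the kind used in \cite{PV02}.

The paper is organized as follows. Section \ref{s:red} reduces both theorems to an estimate for bounded functions. Section \ref{s:main} proves that estimate from several lemmas. The lemmas for general measures are proved in Section \ref{s:gen}, and those for the sphere in Section \ref{s:sph}.

\subsection*{Further remark}
Our proof of Theorem \ref{t:sph} uses commutativity, and we do not obtain the triple logarithm for operator-valued functions. We also do not decide whether the Orlicz functions in the two theorems are optimal.

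\subsection*{Notation}
The letter $C$ and the constants in $\lc$ depend only on $d$, $\mu$ and $\delta$. We write $\chi_E$ for the indicator of $E$. For $j\in\Z$ and $n\ge0$, let $\D_{j,n}$ be the partition of $\R^d$ into the rectangles $\delta^jQ$, where $Q$ runs over the dyadic cubes of side $2^{-n}$. It becomes finer as $n$ increases or $j$ decreases. We often use the operator inequalities
\begin{equation}\label{e:elem}
(v+w)(v+w)^*\le2vv^*+2ww^*,\qquad X\le1+X^2\quad(X=X^*).
\end{equation}

\section{Reduction to bounded functions}\label{s:red}

Both main theorems follow from the next result. Only the term $G$ carries a logarithmic loss, and this is what lets us add up different heights at no further cost.

\begin{theorem}\label{t:bdd}
Let $h\ge1$, let $f\in L_1(\A)$ satisfy $0\le f\le h$, and let $K\subset\Z$ be finite. There are a projection $\zeta\in\A$ and a positive $G\in L_1(\A)$ such that
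\[
\vphi(1-\zeta)\lc\|f\|_1,\qquad\|G\|_1\lc\Lambda_2(h)\|f\|_1,
\]
and
\[
\zeta A_kf\zeta\le\zeta(C+G)\zeta\quad\text{for all }k\in K.
\]
If $\M=\mathbb C$ and $A_k=S_k$, then $\Lambda_2$ can be replaced by $\Lambda_3$.
\end{theorem}

Let $(\Lambda,\Phi)$ be $(\Lambda_2,\Phi_2)$ or $(\Lambda_3,\Phi_3)$, according to the case. We may assume $f\ge0$. Since $\Phi(2t)\lc\Phi(t)$, homogeneity reduces us to finding a projection $e$ with $eA_kfe\le C$ for all $k$ and $\vphi(1-e)\lc\vphi(\Phi(f))$.

\emph{Step 1}. We first treat $k$ in a finite set $K$. By spectral calculus,
\[
f=\sum_{i\ge0}f_i,\qquad f_i=f\,\chi_{[2^i,2^{i+1})}(\Lambda(f)).
\]
Define $h_i$ by $\Lambda(h_i)=2^{i+1}$. Since $\Lambda(t)\le1+t$, we have $h_i\ge2^i$. Hence $2^if_i\le h_i^2$, and $\Lambda(h_i^2)\lc2^i$. Apply Theorem \ref{t:bdd} to $2^if_i$ and divide the resulting inequality by $2^i$. We obtain $\zeta_i$ and $G_i\ge0$ with
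\[
\zeta_iA_kf_i\zeta_i\le\zeta_i(C2^{-i}+G_i)\zeta_i,\qquad\vphi(1-\zeta_i)+\|G_i\|_1\lc2^i\|f_i\|_1.
\]
Let $e_K$ be the infimum of all the $\zeta_i$ and of $\chi_{[0,1]}(\sum_iG_i)$. Then $e_KA_kfe_K\le C$ for $k\in K$, and
\[
\vphi(1-e_K)\lc\sum_i2^i\|f_i\|_1\le\vphi(\Phi(f)).
\]

\emph{Step 2}. Let $a$ be a weak-$*$ cluster point of $e_K$ as $K$ increases to $\Z$. Then $0\le a\le1$, and $\vphi(1-a)\lc\vphi(\Phi(f))$ by lower semicontinuity. For $B=\min(A_kf,n)$, the bound $\|B^{1/2}e_K\|_\infty\lc1$ passes to the limit and gives $\|B^{1/2}a\|_\infty\lc1$. Put $e=\chi_{[1/2,1]}(a)$. Then
\[
\|B^{1/2}e\|_\infty\le2\|B^{1/2}a\|_\infty,\qquad 1-e\le2(1-a).
\]
Letting $n\to\infty$, we see that $e$ has the required properties. It remains to prove Theorem \ref{t:bdd}.

\section{Proof of Theorem \ref{t:bdd}}\label{s:main}

Fix a large constant $N_0=N_0(d)$ and put
\[
N=\lceil2\log_2h\rceil+N_0,\qquad s=\lceil2\log_2N\rceil.
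\]
Then $s\lc\Lambda_2(h)$ and $\log s\lc\Lambda_3(h)$.

\subsection{Noncommutative Calder\'on-Zygmund decomposition}
We use Cuculescu's construction \cite{Cuc71}, with thresholds that may depend on the level.

\begin{lemma}\label{l:cuc}
Let $\E_0,\dots,\E_M$ be the conditional expectations onto successively finer partitions of the form $\D_{j,n}$. Let $t_0,\dots,t_M>0$, and let $F\in L_1(\A)\cap\A$ be positive. Define $q_{-1}=1$ and
\[
p_n=\chi_{(t_n,\infty)}\big(q_{n-1}(\E_nF)q_{n-1}\big),\qquad q_n=q_{n-1}-p_n.
\]
Then $p_n$ and $q_n$ are projections that are constant on the rectangles of the $n$th partition. Moreover:
\begin{enumerate}[\rm(i)]
\item $q_n(\E_nF)q_n\le t_n$;
\item $\sum_nt_n\vphi(p_n)\le\vphi((1-q_M)F)$;
\item $\E_n(q_MFq_M)\le t_n$ for $0\le n\le M$.
\end{enumerate}
\end{lemma}

The next lemma provides the exceptional projections.

\begin{lemma}\label{l:exc}
Let $p\in\A$ be a projection that is constant on the rectangles of $\D_{j,n}$. There is a projection $\zeta\in\A$ with $\vphi(1-\zeta)\lc2^{nm}\vphi(p)$ such that
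\[
\zeta(x)\,p(x-\delta^kz)=0\quad\text{for all }k\le j,\ z\in\Sigma.
\]
\end{lemma}

\subsection{Estimates for general measures}
We need two consequences of Plancherel's theorem.

\begin{lemma}\label{l:mean0}
Let $j\le k$, and let $u\in L_2(\A)$ have mean zero on every rectangle of $\D_{j,0}$. Then $\|A_ku\|_2\lc2^{-(k-j)/4}\|u\|_2$.
\end{lemma}

\begin{lemma}\label{l:frost}
Let $j\le k-s$, and let $F\in L_1(\A)$ satisfy $0\le F\le h$ and
\begin{equation}\label{e:frost}
\frac1{|Q|}\int_QF\le2^{nm}\quad\text{for all }Q\in\D_{j,n},\ n\ge0.
\end{equation}
Then $A_kF\le C+Y$, where $Y$ is self-adjoint and $\|Y\|_2^2\lc N^{-1}\|F\|_1$.
\end{lemma}

These lemmas localize the problem to short intervals of $k$.

\begin{proposition}\label{p:loc}
Let $f$ and $K$ be as in Theorem \ref{t:bdd}. There are disjoint intervals $I\subset\Z$ covering $K$, each with at most $s$ elements, functions $0\le g_I\le4h$, a projection $\zeta$ and $G_0\ge0$ such that
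\[
\vphi(1-\zeta)+\|G_0\|_1+\sum_I\|g_I\|_1\lc\|f\|_1
\]
and
\[
\zeta A_kf\zeta\le\zeta(C+G_0+4A_kg_I)\zeta\quad\text{for }k\in I.
\]
\end{proposition}

\begin{proof}
We first pass to intervals of length $N$. Cover $K$ by the intervals
\[
W_b=\{bN+1,\dots,(b+1)N\},\qquad b_0\le b\le b_1.
\]
Apply Lemma \ref{l:cuc} to $f$, with all thresholds equal to $1$ and with the partitions $\D_{j,0}$, where $j$ decreases from $(b_1+1)N$ to $(b_0-1)N$. Write $\E^j$, $p^j$, $q^j$ for the objects attached to $\D_{j,0}$. Thus $1-q^j=\sum_{l\ge j}p^l$. Let $\zeta'$ be the infimum of the projections that Lemma \ref{l:exc} assigns to the $p^j$. Then $\vphi(1-\zeta')\lc\|f\|_1$, and for $k\in W_b$,
\[
\zeta'A_kf\zeta'=\zeta'A_k\big(q^{(b+1)N}fq^{(b+1)N}\big)\zeta'.
\]
Put $j=(b-1)N$, $P_b=q^{(b+1)N}-q^j$ and $f_b=P_bfP_b$. Then $0\le f_b\le h$. Since $\sum_bP_b\le2$, we have $\sum_b\|f_b\|_1\le2\|f\|_1$. By \eqref{e:elem} and Lemma \ref{l:cuc}(i),
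\begin{equation}\label{e:first}
\zeta'A_kf\zeta'\le\zeta'(2+2X_k+2A_kf_b)\zeta',\qquad X_k=A_k\big(q^j(f-\E^jf)q^j\big).
\end{equation}
Let $d_l=\E^lf-\E^{l+1}f$, so that $f-\E^jf=\sum_{l<j}d_l$. For $l<j$, the function $q^jd_lq^j$ has mean zero on the rectangles of $\D_{l+1,0}$. Lemma \ref{l:mean0} and Young's inequality give
\begin{equation}\label{e:X}
\sum_k\|X_k\|_2^2\lc\sum_k\Big(\sum_{l<k-N}2^{-(k-l)/4}\|d_l\|_2\Big)^2\lc2^{-N/2}\|f\|_2^2\le\|f\|_1.
\end{equation}

Now fix $b$. For $i\ge1$ put
\[
k_i=(b+1)N-(i-1)s,\qquad I_{b,i}=W_b\cap(k_{i+1},k_i].
\]
We define $w_i$ recursively, starting from $w_0=f_b^{1/2}$. Apply Lemma \ref{l:cuc} to $w_{i-1}w_{i-1}^*$, with the partitions $\D_{k_i,n}$ and the thresholds $2^{nm}$, $0\le n\le N$. Let $q^{(i)}$ be the last projection produced, and set
\[
w_i=q^{(i)}w_{i-1}.
\]
Then $\|w_i\|_\infty^2\le h$. The function $w_iw_i^*$ satisfies \eqref{e:frost} with $j=k_i$: for $n\le N$ this is Lemma \ref{l:cuc}(iii), and for $n>N$ it holds because $2^{nm}\ge h$. Furthermore,
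\begin{equation}\label{e:tele}
\vphi\big((1-q^{(i)})w_{i-1}w_{i-1}^*\big)=\|w_{i-1}-w_i\|_2^2=\|w_{i-1}\|_2^2-\|w_i\|_2^2.
\end{equation}
The sum of these quantities over $i$ is at most $\|f_b\|_1$.

Let $\zeta_b$ be the infimum of the projections that Lemma \ref{l:exc} assigns to all the $p_n$ in these constructions. By Lemma \ref{l:cuc}(ii) and \eqref{e:tele}, $\vphi(1-\zeta_b)\lc\|f_b\|_1$. For $k\le k_i$ and $z\in\Sigma$, an induction on $i$ gives
\[
\zeta_b(x)w_0(x-\delta^kz)=\zeta_b(x)w_i(x-\delta^kz).
\]
Hence $\zeta_bA_kf_b\zeta_b=\zeta_bA_k(w_iw_i^*)\zeta_b$ for $k\in I_{b,i}$. Define
\[
g_{b,i}=(w_i-w_{i+2})(w_i-w_{i+2})^*.
\]
Then $g_{b,i}\le4h$, and \eqref{e:tele} gives $\sum_i\|g_{b,i}\|_1\le4\|f_b\|_1$. Also
\[
w_iw_i^*\le2w_{i+2}w_{i+2}^*+2g_{b,i}.
\]
For $k\in I_{b,i}$ we have $k_{i+2}\le k-s$, so Lemma \ref{l:frost} applies to $w_{i+2}w_{i+2}^*$. We get
\begin{equation}\label{e:second}
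\zeta_bA_kf_b\zeta_b\le\zeta_b(C+2Y_k+2A_kg_{b,i})\zeta_b,\qquad\sum_{k\in W_b}\|Y_k\|_2^2\lc\|f_b\|_1.
\end{equation}
Take $\zeta=\zeta'\wedge\bigwedge_b\zeta_b$ and $G_0=\sum_k(2X_k^2+4Y_k^2)$. The proposition follows from \eqref{e:first}, \eqref{e:X}, \eqref{e:second} and \eqref{e:elem}.
\end{proof}

The first assertion of Theorem \ref{t:bdd} now follows with
\[
G=G_0+4\sum_I\sum_{k\in I}A_kg_I,
\]
since $\|G\|_1\lc s\|f\|_1$. This proves Theorem \ref{t:nc}.

\subsection{Estimates for the spherical means}\label{ss:sph}
From now on functions are scalar. Since $4h\le2^{2^s}$, the second assertion of Theorem \ref{t:bdd} follows by applying the next proposition to each $g_I$, with $L=s$.

\begin{proposition}\label{p:win}
Let $L$ be a sufficiently large integer, and let $I\subset\Z$ be an interval with at most $L$ elements. Let $g\in L_1(\R^d)$ satisfy $0\le g\le H:=2^{2^L}$. There are a set $E$ and a function $G\ge0$ such that
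\[
|E|\lc\|g\|_1,\qquad\|G\|_1\lc(\log L)\|g\|_1,
\]
and $S_kg\le C+G$ almost everywhere outside $E$ for all $k\in I$.
\end{proposition}

Fix a Borel representative of $g$ with values in $[0,H]$. Put
\[
\gamma=L^{-24},\qquad\kappa=\gamma^{m-1/2},\qquad\gamma_j=(2\gamma)^{(5/4)^j}\quad(j\ge0).
\]
Let $J$ be the least integer with $\gamma_J\le\gamma^m/H$. Then $J\lc L$. For a given $k$ we write
\[
R=2^k,\qquad\ell_j=\gamma_jR,\qquad\text{so that}\quad\ell_{j+1}=\gamma_j^{1/4}\ell_j.
\]
We measure $g$ on plates of radius $\ell_j$ and half-thickness $\ell_{j+1}$, by
\[
W_{k,j}(y,\theta)=\frac1{\ell_{j+1}}\int_{|z|\le\ell_j,\ |z\cdot\theta|\le\ell_{j+1}}g(y+z)\,dz.
\]
The set of \emph{heavy} pairs at scale $k$ is
\[
\mathcal H_k=\big\{(y,\theta)\in\R^d\times\Sp:\ W_{k,j}(y,\theta)>L^{-3}\kappa R^m\text{ for some }0\le j<J\big\}.
\]
The first lemma says that heavy pairs can be discarded at all much smaller radii. Let $k_*=\lceil2m\log_2(1/\gamma)\rceil$, and note that $k_*\lc\log L$.

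\begin{lemma}\label{l:heavy}
If $k'\le k-k_*$, then $\{y+2^{k'}\theta:(y,\theta)\in\mathcal H_k\}$ is contained in a set of measure $O(L^{-2}\|g\|_1)$.
\end{lemma}

The second lemma says that a pair which is not heavy usually sees little nearby mass on its sphere.

\begin{lemma}\label{l:light}
For every $k$ and every $y\in\R^d$,
\[
\sigma\big\{\theta:\ (y,\theta)\notin\mathcal H_k,\ \ S_k(g\chi_{B(y,2\gamma R)})(y+R\theta)>\kappa\big\}\lc L^{-1},
\]
where $B(y,r)$ is the closed ball.
\end{lemma}

We now introduce the microlocal decomposition. Choose a maximal $\gamma/4$-separated set $\{e_\nu\}$ in $\Sp$. Choose smooth functions $\omega_\nu\ge0$ on $\Sp$, supported in $\{|\theta-e_\nu|\le\gamma\}$, with
\[
\sum_\nu\omega_\nu^2=1,\qquad|\nabla\omega_\nu|\lc\gamma^{-1}.
\]
There are $O(\gamma^{-m})$ indices $\nu$. Define
\[
S_k^\nu u(x)=\int_{\Sp} u(x-R\theta)\,\omega_\nu(\theta)^2\,d\sigma(\theta).
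\]
The third lemma shows that the pieces $S_k^\nu u$ remain almost orthogonal after truncation.

\begin{lemma}\label{l:micro}
Let $u\ge0$ be bounded and integrable. Suppose that for some $2^l\le\gamma^2R$, the average of $u$ over every dyadic cube of side $2^l$ is at most $1$. Then, almost everywhere,
\[
\sum_\nu\min(S_k^\nu u,\kappa)\le C+X,\qquad\text{where}\quad\|X\|_2^2\lc\gamma^{1/6}\|u\|_1.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:win}]
Consider the maximal dyadic cubes $Q$ on which $g$ has average greater than $1$. Let $E$ be the union of the cubes $3Q$ and of the sets in Lemma \ref{l:heavy}, for $k,k'\in I$ with $k'\le k-k_*$. Then $|E|\lc\|g\|_1$.

Fix $k\in I$ and choose $l$ with $2^l\le\gamma^2R<2^{l+1}$. Split $g=g_k'+g_k''+u_k$. Here $g_k'$ is the restriction of $g$ to the cubes $Q$ of side at least $R$, and $g_k''$ is its restriction to the cubes $Q$ with side in $[2^l,R)$. Then $S_kg_k'=0$ almost everywhere outside $E$. Each cube occurs in $g_k''$ for $O(\log L)$ values of $k$, so
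\begin{equation}\label{e:a}
\sum_{k\in I}\|S_kg_k''\|_1\lc(\log L)\|g\|_1.
\end{equation}
The remaining function $u_k$ satisfies $0\le u_k\le g$ and the hypothesis of Lemma \ref{l:micro}.

Let $\mathcal K_k$ be the set of pairs in $\mathcal H_k$ that belong to no $\mathcal H_{k''}$ with $k''\in I$ and $k''\ge k+k_*$. Every pair lies in at most $k_*$ of the sets $\mathcal K_k$. Hence the functions
\[
F_k(x)=\int g(x-R\theta)\,\chi_{\mathcal K_k}(x-R\theta,\theta)\,d\sigma(\theta)
\]
satisfy
\begin{equation}\label{e:b}
\sum_{k\in I}\|F_k\|_1\le k_*\|g\|_1.
\end{equation}
If $x\notin E$ and $(x-R\theta,\theta)\in\mathcal H_k$, then this pair lies in $\mathcal K_k$, by the definition of $E$. So outside $E$ we have $S_ku_k\le F_k+\sum_\nu T_k^\nu$, where
\[
T_k^\nu(x)=\int u_k(x-R\theta)\,\chi_{\mathcal H_k^c}(x-R\theta,\theta)\,\omega_\nu(\theta)^2\,d\sigma(\theta).
\]
Since $T_k^\nu\le S_k^\nu u_k$,
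\[
\sum_\nu T_k^\nu\le\sum_\nu\min(S_k^\nu u_k,\kappa)+Z_k,\qquad Z_k=\sum_\nu T_k^\nu\,\chi_{\{S_k^\nu u_k>\kappa\}}.
\]
If $\theta$ is in the support of $\omega_\nu$, then
\[
S_k^\nu u_k(y+R\theta)\le S_k(g\chi_{B(y,2\gamma R)})(y+R\theta).
\]
The substitution $x=y+R\theta$ and Lemma \ref{l:light} therefore give $\|Z_k\|_1\lc L^{-1}\|g\|_1$.

Let $X_k$ be the function that Lemma \ref{l:micro} assigns to $u_k$, so that $\|X_k\|_2^2\lc L^{-4}\|g\|_1$. By \eqref{e:a} and \eqref{e:b}, the proposition holds with
\[
G=\sum_{k\in I}\big(S_kg_k''+F_k+Z_k+X_k^2\big).\qedhere
\]
\end{proof}

\section{Proofs of lemmas related to general measures}\label{s:gen}

\subsection{Proof of Lemma \ref{l:cuc}}
Write $F_n=\E_nF$. By construction $p_n\le q_{n-1}$, and both $p_n$ and $q_n$ commute with $q_{n-1}F_nq_{n-1}$. Thus
\[
q_nF_nq_n\le t_n,\qquad p_nF_np_n\ge t_np_n,\qquad q_nF_nq_n\le q_{n-1}F_nq_{n-1}.
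\]
The first inequality is (i). The second gives $t_n\vphi(p_n)\le\vphi(p_nF)$, which sums to (ii). For $l<n$, the third gives
\[
\E_l(q_nFq_n)=\E_l(q_nF_nq_n)\le\E_l(q_{n-1}F_nq_{n-1})=\E_l(q_{n-1}Fq_{n-1}).
\]
Iterating, we obtain $\E_l(q_MFq_M)\le q_lF_lq_l\le t_l$, which is (iii).\hfill$\Box$

\subsection{Proof of Lemma \ref{l:exc}}
By dilation we may take $j=0$. Write $p=\sum_Q\pi_Q\chi_Q$, with projections $\pi_Q\in\M$ and cubes $Q$ of side $2^{-n}$. Put
\[
Q^*=\bigcup_{l\ge0}(Q+\delta^{-l}\Sigma),\qquad1-\zeta=\bigvee_Q\pi_Q\chi_{Q^*}.
\]
The required identity is immediate from this definition.

The map $\delta^{-l}$ is $2^{-l}$-Lipschitz. By \eqref{e:mu}, for $l\le n$ the set $\delta^{-l}\Sigma$ is covered by $O(2^{(n-l)m})$ cubes of side $2^{-n}$. The sets with $l>n$ all lie in one ball of radius $C2^{-n}$. Hence $|Q^*|\lc2^{nm}|Q|$, and
\[
\vphi(1-\zeta)\le\sum_Q|Q^*|\tau(\pi_Q)\lc2^{nm}\vphi(p).
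\]
This proves the lemma.\hfill$\Box$

\subsection{Proof of Lemma \ref{l:mean0}}
Since $L_2(\M)$ is a Hilbert space, it suffices to treat scalar $u$. We may take $k=0$. The rectangles of $\D_{j,0}$ then have diameter $O(\rho)$, where $\rho=2^j\le1$.

Let $\|v\|_2=1$. Write $A_0^*v=v_1+v_2$, where $v_1$ contains the frequencies $|\xi|\le\rho^{-1/2}$ and $v_2$ the rest. By \eqref{e:mu}, $\|v_2\|_2\lc\rho^{m/4}\le\rho^{1/4}$. By the cancellation of $u$ and Poincar\'e's inequality on each rectangle,
\[
|\langle u,v_1\rangle|\lc\rho\|u\|_2\|\nabla v_1\|_2\lc\rho^{1/2}\|u\|_2.
\]
Thus $|\langle A_0u,v\rangle|\lc\rho^{1/4}\|u\|_2$.\hfill$\Box$

\subsection{Proof of Lemma \ref{l:frost}}
We may take $k=0$ and $j=-l$ with $l\ge s$. Let $Q$ be a dyadic cube of side $2^{-n}$, and put $n'=\max(0,n-l\alpha_d)$. The rectangles of $\D_{-l,n'}$ have sides $2^{-l\alpha_i-n'}\le2^{-l-n'}$, and their last side is at most $2^{-n}$. So those that meet $Q$ have total measure at most $\max(1,2^{n-l-n'})^m|Q|$. By \eqref{e:frost},
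\begin{equation}\label{e:gain}
\frac1{|Q|}\int_QF\le2^{m\max(n',\,n-l)}\le2^{m(n-s)}\qquad\text{for }n\ge s.
\end{equation}

Let $\beta$ be a real Schwartz function with $\widehat\beta=1$ on the unit ball, and put $\beta_n=2^{nd}\beta(2^n\cdot)$. Since $F\ge0$, we have $\pm\beta_n*F\le|\beta_n|*F$. Summing over the cubes of side $2^{-n}$ and using \eqref{e:gain}, we get
\[
\|\beta_n*F\|_\infty\lc\min(2^{m(n-s)},h)\qquad(n\ge s).
\]
We also have $\|\beta_n*F\|_1\lc\|F\|_1$.

In particular $A_0(\beta_s*F)\le C$. Put $Y=A_0(F-\beta_s*F)$. Its Fourier transform vanishes for $|\xi|\le2^s$. On the shell $2^{n-1}<|\xi|\le2^n$, the transforms of $F$ and $\beta_n*F$ agree. By Plancherel's theorem and \eqref{e:mu},
\[
\|Y\|_2^2\lc\sum_{n>s}2^{-nm}\|\beta_n*F\|_2^2\lc\big(N2^{-sm}+2^{-Nm}h\big)\|F\|_1\lc N^{-1}\|F\|_1.
\]
This proves the lemma.\hfill$\Box$

\section{Proofs of lemmas related to the spherical means}\label{s:sph}

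\subsection{Proof of Lemma \ref{l:heavy}}
Put $R'=2^{k'}$ and $\rho=R/R'\ge\gamma^{-2m}$. Suppose that $W_{k,j}(y,\theta)>L^{-3}\kappa R^m$, and let $x=y+R'\theta$. We claim that the plate defining $W_{k,j}(y,\theta)$ lies in $x+U_j$, for a set $U_j$ independent of $(y,\theta)$ with
\begin{equation}\label{e:shell}
|U_j|\lc\gamma^{m-1/4}R^m\ell_{j+1}.
\end{equation}

If $\ell_j>R'$, take $U_j=B(0,2\ell_j)$. Then \eqref{e:shell} holds because $\ell_j^d=\gamma_j^{m-1/4}R^m\ell_{j+1}$.

If $\ell_j\le R'$, then $\gamma_j\rho\le1$. A point $y+z$ of the plate satisfies
\[
|y+z-x|^2=R'^2-2R'z\cdot\theta+|z|^2.
\]
Hence
\[
\big||y+z-x|-R'\big|\le2\ell_{j+1}+\frac{\ell_j^2}{R'}=\ell_{j+1}\big(2+\gamma_j^{3/4}\rho\big).
\]
This width is at most $3\rho^{1/4}\ell_{j+1}$, and also at most $3R'$. We take for $U_j$ the shell of radius $R'$ with this width. Its measure is $O(\rho^{-m+1/4}R^m\ell_{j+1})$, and $\rho^{-m+1/4}\le\gamma^{m-1/4}$. This proves the claim.

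It follows that $\int_{x+U_j}g>L^{-3}\kappa R^m\ell_{j+1}$. By Chebyshev's inequality, the set of all $x$ with this property has measure
\[
\lc L^3\kappa^{-1}\gamma^{m-1/4}\|g\|_1=L^3\gamma^{1/4}\|g\|_1=L^{-3}\|g\|_1.
\]
Summing over the $O(L)$ values of $j$ finishes the proof.\hfill$\Box$

\subsection{Proof of Lemma \ref{l:light}}
We may take $y=0$. Let $\Theta=\{\theta:(0,\theta)\notin\mathcal H_k\}$, and let $D(\theta,r)$ denote the cap $\Sp\cap B(\theta,r)$. Let $\Theta'$ be the set of $\theta\in\Theta$ such that
\begin{equation}\label{e:dens}
\sigma(\Theta\cap D(\theta,r))\ge L^{-1}\sigma(D(\theta,r))\quad\text{for all }r=2^{-n},\ n\ge1.
\end{equation}
By the Vitali covering lemma, $\Theta\setminus\Theta'$ is covered by caps $D(\theta_i,r_i)$ that violate \eqref{e:dens} and for which the caps $D(\theta_i,r_i/5)$ are disjoint. Hence
\begin{equation}\label{e:vitali}
\sigma(\Theta\setminus\Theta')\le L^{-1}\sum_i\sigma(D(\theta_i,r_i))\lc L^{-1}.
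\end{equation}

For $0\le j<J$, let $g_j$ be the restriction of $g$ to $\{\ell_{j+1}<|z|\le\ell_j\}$. The part of $g$ in $B(0,\ell_J)$ contributes at most $CH\gamma_J^m\le C\gamma^m$ to the spherical mean in the lemma. This is at most $\kappa/2$ when $L$ is large. By \eqref{e:vitali} and Chebyshev's inequality, it is therefore enough to show that
\begin{equation}\label{e:firstmom}
\int_{\Theta'}S_kg_j(R\theta)\,d\sigma(\theta)\lc L^{-2}\kappa\qquad(0\le j<J).
\end{equation}

Let $\theta$ and $\theta'$ be independent with law $\sigma$, and let $z=R(\theta-\theta')$. On $\{|z|\le R\}$, the law of $z$ is radial with density $O(R^{-m}|z|^{-1})$. By orthogonal invariance, the conditional law of $\theta$ given $z$ is the uniform probability measure $\sigma_z$ on the section
\[
\{\theta\in\Sp:\ \theta\cdot z=|z|^2/(2R)\}.
\]
This section is a $(d-2)$-dimensional sphere of radius comparable to $1$. Thus
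\begin{equation}\label{e:coarea}
\int_{\Theta'}S_kg_j(R\theta)\,d\sigma(\theta)\lc R^{-m}\int\frac{g_j(z)}{|z|}\,\sigma_z(\Theta')\,dz.
\end{equation}

Fix $z$ with $\ell_{j+1}<|z|\le\ell_j$. Choose $r=2^{-n}$ with $\ell_{j+1}/(4|z|)<r\le\ell_{j+1}/(2|z|)$. If $\theta$ is on the section and $\vartheta\in D(\theta,r)$, then
\[
|\vartheta\cdot z|\le\frac{\ell_j^2}{2R}+r|z|\le\ell_{j+1}.
\]
By \eqref{e:dens}, $\chi_{\Theta'}(\theta)\lc Lr^{-m}\sigma(\Theta\cap D(\theta,r))$. We integrate this against $\sigma_z$ and use the bound $\sigma_z(D(\vartheta,r))\lc r^{m-1}$. The result is
\[
\sigma_z(\Theta')\lc\frac{L|z|}{\ell_{j+1}}\,\sigma\{\vartheta\in\Theta:\ |\vartheta\cdot z|\le\ell_{j+1}\}.
\]
By Fubini's theorem and the definition of $\Theta$, the right side of \eqref{e:coarea} is then
\[
\lc LR^{-m}\int_\Theta W_{k,j}(0,\vartheta)\,d\sigma(\vartheta)\le L^{-2}\kappa.
\]
This is \eqref{e:firstmom}.\hfill$\Box$

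\subsection{Proof of Lemma \ref{l:micro}}
We may take $R=1$. Put
\[
\psi(t)=\frac{\kappa t}{\kappa+t},\qquad a=\gamma^{-2/3},\qquad T=\gamma^4.
\]
The function $\psi$ is concave, and $\frac12\min(t,\kappa)\le\psi(t)\le t$. Also $0\le\psi'(t)\le\kappa/(\kappa+t)$.

Fix $\nu$, and use orthonormal coordinates $x=(x',x_d)$ in which $e_\nu$ is the last basis vector. Let
\[
\nabla_\nu=(a\nabla',\partial_d),\qquad\Delta_\nu=a^2\Delta'+\partial_d^2,\qquad P_r=e^{r\Delta_\nu}.
\]
Write $U=S_0^\nu u$, so that $\|U\|_1\lc\gamma^m\|u\|_1$. For any function $V$ we write $V_r=P_rV$. We denote by $\|\cdot\|_*$ the norm of $L_2((0,T)\times\R^d,dr\,dx)$.

\emph{Step 1}. We first bound $\psi(U)$ from above. By concavity,
\[
\frac d{dr}P_r\psi(U_r)=P_r\big[2\Delta_\nu\psi(U_r)-\psi''(U_r)|\nabla_\nu U_r|^2\big]\ge2P_r\Delta_\nu\psi(U_r).
\]
Integrating in $r$ gives
\begin{equation}\label{e:heat}
\psi(U)\le P_{2T}U+X_\nu,\qquad X_\nu=-2\int_0^TP_r\Delta_\nu\psi(U_r)\,dr.
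\end{equation}
To be precise, we integrate over $(\varepsilon,T)$ and let $\varepsilon\to0$. The estimates below show that the integral converges in $L_2$.

The kernel of $P_{2T}$ is a Gaussian whose width is at least $\gamma^2$ in every direction. The hypothesis on $u$ therefore gives $P_{2T}u\lc1$. Since convolutions commute, $P_{2T}U\lc\int\omega_\nu^2\,d\sigma$, and these bounds sum over $\nu$ to a constant. It remains to prove that
\begin{equation}\label{e:goal}
\Big\|\sum_\nu X_\nu\Big\|_2^2\lc\kappa\gamma^{-m+2/3}\|u\|_1=\gamma^{1/6}\|u\|_1.
\end{equation}

\emph{Step 2}. We estimate the derivatives of $\psi(U_r)$. If $V\ge0$ is bounded and integrable, then
\[
\frac d{dr}\int\log\Big(1+\frac{V_r}\kappa\Big)dx=\int\frac{|\nabla_\nu V_r|^2}{(\kappa+V_r)^2}\,dx.
\]
The integral on the left lies between $0$ and $\|V\|_1/\kappa$. Hence
\begin{equation}\label{e:energy}
\Big\|\frac{\kappa\,\nabla_\nu V_r}{\kappa+V_r}\Big\|_*^2\le\kappa\|V\|_1.
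\end{equation}
Taking $V=U$, we get
\begin{equation}\label{e:normal}
\|\partial_d\psi(U_r)\|_*^2\lc\kappa\gamma^m\|u\|_1.
\end{equation}

The tangential derivatives are smaller. Let $\Gamma(z')=(1-|z'|^2)^{1/2}$ and $z=(z',\Gamma(z'))$. Then
\[
U(x)=\int b(z')u(x-z)\,dz',\qquad b(z')=c_d\,\frac{\omega_\nu(z)^2}{\Gamma(z')}.
\]
For $i<d$, integration by parts in $z_i$ gives $\partial_iU=F-\partial_dB$ in the sense of distributions, where
\[
F(x)=\int\partial_ib(z')\,u(x-z)\,dz',\qquad B(x)=\int b(z')\,\partial_i\Gamma(z')\,u(x-z)\,dz'.
\]
On the support of $b$ we have $|\partial_i\Gamma|\le2\gamma$. So the function $V=U+B/(4\gamma)$ satisfies $U/2\le V\le3U/2$, and the same holds for $U_r$ and $V_r$. Since $B=4\gamma(V-U)$, applying \eqref{e:energy} to $U$ and $V$ gives
\[
\|\psi'(U_r)\,\partial_dB_r\|_*^2\lc\gamma^2\kappa\gamma^m\|u\|_1.
\]

To estimate $F$, let
\[
\widetilde U(x)=\int_{D(e_\nu,\gamma)}u(x-\theta)\,d\sigma(\theta),
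\]
so that $\|\widetilde U\|_1\lc\gamma^m\|u\|_1$. Since $|\partial_ib|\lc\gamma^{-1}\omega_\nu$, the Cauchy-Schwarz inequality gives $|F_r|^2\lc\gamma^{-2}U_r\widetilde U_r$. As $t\psi'(t)^2\le\kappa$, it follows that
\[
\|\psi'(U_r)F_r\|_*^2\lc T\gamma^{-2}\kappa\|\widetilde U\|_1\lc\gamma^2\kappa\gamma^m\|u\|_1.
\]
Combining the two bounds and using $a^2\gamma^2=\gamma^{2/3}$, we obtain
\begin{equation}\label{e:tang}
\|a\nabla'\psi(U_r)\|_*^2\lc\kappa\gamma^{m+2/3}\|u\|_1.
\end{equation}

\emph{Step 3}. We now sum over $\nu$. Let $\|v\|_2=1$. By Plancherel's theorem, $\|a\nabla'P_rv\|_*\le1$ and
\[
n_\nu^2:=\|\partial_dP_rv\|_*^2\lc\int\frac{(\xi\cdot e_\nu)^2}{(\xi\cdot e_\nu)^2+a^2|\xi-(\xi\cdot e_\nu)e_\nu|^2}\,|\widehat v(\xi)|^2\,d\xi.
\]
If $\xi$ makes an angle $\phi$ with the line $\R e_\nu$, the multiplier here is $O(\min(1,(a\phi)^{-2}))$. For $\phi\ge1/a\ge\gamma$, at most $O(\phi\gamma^{-m})$ of these lines make an angle at most $\phi$ with $\xi$. Summing over dyadic values of $\phi$ gives
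\[
\sum_\nu n_\nu^2\lc\gamma^{-m}a^{-1}=\gamma^{-m+2/3}.
\]
By the Cauchy-Schwarz inequality, $\sum_\nu n_\nu\lc\gamma^{-m+1/3}$.

Finally, we integrate by parts in the definition of $X_\nu$ and use \eqref{e:normal} and \eqref{e:tang}. This gives
\[
\sum_\nu|\langle X_\nu,v\rangle|\lc(\kappa\gamma^m\|u\|_1)^{1/2}\sum_\nu(n_\nu+\gamma^{1/3})\lc\big(\kappa\gamma^{-m+2/3}\|u\|_1\big)^{1/2}.
\]
This proves \eqref{e:goal}, and the lemma follows with $X=2\sum_\nu X_\nu$. The proof of Theorem \ref{t:sph} is now complete.\hfill$\Box$

\appendix
\section{Two consequences}

\begin{theorem}
\begin{enumerate}[\rm(i)]
\item Let $d=2$. The conclusion of Theorem \ref{t:nc} holds for the family
\[
\frac1r\int_0^rf(x_1-t,x_2-t^2)\,dt,\qquad r>0.
\]
\item If $f$ is scalar and $\Phi_3(|f|)$ is locally integrable, then $S_kf\to f$ almost everywhere as $k\to-\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
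(i) Take a smooth probability density that is supported in $[1/2,4]$ and positive on $[1,2]$. Let $\mu$ be its image under $t\mapsto(t,t^2)$, and let $\delta=\mathrm{diag}(2,4)$. Then \eqref{e:mu} holds by van der Corput's lemma. For $f\ge0$, the average in question is at most $Cr^{-1}\sum_{2^k\le r}2^kA_kf$. So the projection of Theorem \ref{t:nc} at level $\lambda/(2C)$ works for all $r$.

(ii) We may assume that $f$ has compact support. Given $\lambda,\varepsilon>0$, truncation and Lusin's theorem give a continuous, compactly supported $f'$ with $\int\Phi_3(|f-f'|/\lambda)<\varepsilon$. Since $S_kf'\to f'$ uniformly, Theorem \ref{t:sph} and Chebyshev's inequality give
\[
\Big|\Big\{\limsup_{k\to-\infty}|S_kf-f|>2\lambda\Big\}\Big|\lc\varepsilon.
\]
Let $\varepsilon\to0$ and then $\lambda\to0$.
\end{proof}

\end{document}
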